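\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\Par}{\mathcal P}
\newcommand{\sn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title[Determinants of Rising Factorial Series]{Determinants of Rising Factorial Series:\\
Coefficientwise Positivity and Location of Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study determinants formed from shifts in $x$ of a rising factorial
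series $\sum_k f_k(x)_kz^k/k!$. Karp made six conjectures on their
coefficients in $z$, regarded as polynomials in $x$, when $(f_k)$ is a
P\'olya-frequency sequence. Zweiman recently proved one of them, and we
decide the other five. A Hankel factorization and a multivariate Gegenbauer
generating function give subtraction-free expansions for determinants of
every order $r$ and for arbitrary shifts. These prove the two conjectures on
positivity of coefficients. The two conjectures on Hurwitz stability are
false. For every $r\ge2$ there are zeros of arbitrarily small argument, and
for $r=2$ the zeros are dense in the complex plane. The conjecture on real
zeros of higher-order Toeplitz determinants is also false: for $r\ge3$, the
coefficient of $z^n$ is always real-rooted if and only if $n\le r(r-1)+2$.
\end{abstract}
\maketitle

\section{Introduction}

To a real sequence $f=(f_k)_{k\ge0}$ we attach the formal power series
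\begin{equation}\label{eq:F}
 F(x;z)=\sum_{k\ge0}f_k\frac{(x)_k}{k!}z^k,
 \qquad (x)_k=x(x+1)\cdots(x+k-1).
\end{equation}
The choices $f_k=1/(c)_k$ and $f_k=(b)_k/(c)_k$ give the Kummer and Gauss
hypergeometric functions. Define polynomials $Q_n^{\alpha,\beta}$ and $P_n^r$ by
\begin{align}
 F(x+\alpha;z)F(x+\beta;z)-F(x;z)F(x+\alpha+\beta;z)
 &=\sum_{n\ge0}Q_n^{\alpha,\beta}(x)\frac{z^n}{n!},\label{eq:Q}\\
 \det\bigl[F(x+j-i;z)\bigr]_{i,j=1}^r
 &=\sum_{n\ge0}P_n^r(x)\frac{z^n}{n!}.\label{eq:P}
\end{align}
They involve only $f_0,\ldots,f_n$, and $P_n^2(x)=Q_n^{1,1}(x-1)$.

A sequence, extended by zeros, is $\PF_r$ if all minors of order at most $r$
of its Toeplitz matrix $[f_{j-i}]$ are nonnegative. The class $\PF_2$
consists of the nonnegative log-concave sequences without internal zeros.
A finite nonnegative sequence is $\PF_\infty$ exactly when
$f(u)=\sum_kf_ku^k$ has only real zeros~\cite[Chapter~8]{Karlin}.

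Extending a T\'uran-type inequality of Barnard, Gordy and Richards~\cite{BGR}
for the Kummer function, Karp and Sitnik~\cite{KarpSitnik} showed that
$Q_n^{\alpha,\beta}(x)\ge0$ for $x,\alpha,\beta\ge0$ when $f$ is $\PF_2$.
Karp~\cite{Karp} proved coefficient positivity for $P_n^2$ and, on numerical
evidence, proposed the following statements for finite sequences
$(f_k)_{k=0}^n$, with $\alpha,\beta>0$ and $r\ge2$.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item If $f$ is $\PF_2$, then $Q_n^{\alpha,\beta}$ has positive coefficients.
\item If $f$ is $\PF_2$, then $Q_n^{\alpha,\beta}$ is Hurwitz stable.
\item If $f$ is $\PF_\infty$, then all zeros of $P_n^2$ are real and negative.
\item If $f$ is $\PF_r$, then $P_n^r$ has degree $n-r(r-1)$ and positive
coefficients.
\item If $f$ is $\PF_r$, then $P_n^r$ is Hurwitz stable.
\item If $f$ is $\PF_\infty$, then all zeros of $P_n^r$ are real and negative.
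\end{enumerate}
Hurwitz stable means that every zero has negative real part. Degenerate
sequences must be excluded, since a geometric sequence makes both determinants
vanish. Zweiman~\cite{Zweiman} has recently proved (K3). We know of no earlier
work deciding the other five statements.

Throughout the paper,
\[
 r\ge2,\qquad m\ge0,\qquad n=m+r(r-1).
\]
Let $\Par(m,r)$ be the set of partitions of $m$ with at most $r$ parts. For
$\nu\in\Par(m,r)$ put
\begin{equation}\label{eq:d}
 d_\nu(f)=\det\bigl[f_{\nu_i+r-1-i+j}\bigr]_{i,j=1}^r .
\end{equation}
This is a Toeplitz minor of order $r$, so it is nonnegative when $f$ is $\PF_r$.
Our first result allows any order and any shifts.

\begin{theorem}\label{thm:shifts}
Suppose that $d_\nu(f)\ge0$ for all $\nu\in\Par(m,r)$, and that at least one
of these numbers is positive. If $0\le\alpha_1<\cdots<\alpha_r$ and
$0\le\beta_1<\cdots<\beta_r$, then
\begin{equation}\label{eq:shifts}
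 (-1)^{\binom r2}\,[z^n]\det\bigl[F(x+\alpha_i+\beta_j;z)\bigr]_{i,j=1}^r
\end{equation}
is a polynomial in $x$ of degree $m$ with all coefficients positive.
If instead all $d_\nu(f)$ vanish, then \eqref{eq:shifts} is zero.
\end{theorem}

Taking $r=2$ and the shifts $(0,\alpha)$, $(0,\beta)$ proves (K1).
The determinant \eqref{eq:P} contains negative shifts and needs a formula of
its own. For a cell $\square=(i,j)$ of a Young diagram, let $c(\square)=j-i$ be
its content and $h(\square)$ its hook length. Set
\begin{equation}\label{eq:C}
 H_\lambda=\prod_{\square\in\lambda}h(\square),\qquad
 C_\lambda(y)=\frac1{H_\lambda}\prod_{\square\in\lambda}\bigl(y+c(\square)\bigr).
\end{equation}

\begin{theorem}\label{thm:toeplitz}
For every sequence $f$,
\begin{equation}\label{eq:main}
 P_n^r(x)=n!\sum_{\lambda\in\Par(m,r)}d_\lambda(f)\,C_\lambda(x+r-1).
\end{equation}
If $f$ is $\PF_r$ and the minors in \eqref{eq:main} are not all zero, then
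$P_n^r$ has degree $m$ and the coefficients of $x,x^2,\ldots,x^m$ are positive.
The constant term is nonnegative. It is positive if and only if
$d_\lambda(f)>0$ for some $\lambda$ with fewer than $r$ parts.
\end{theorem}

This proves (K4) and identifies its degenerate cases. The other two theorems
concern zeros, and here the conjectures fail.

\begin{theorem}\label{thm:unstable}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item As $n$ and the $\PF_2$ sequence $(f_k)_{k=0}^n$ vary, the zeros of the
nonzero polynomials $P_n^2$ form a dense subset of $\C$.
\item For each $r\ge2$ there is a constant $K_r$ with the following property.
For all sufficiently large $m$, there is a $\PF_r$ sequence of positive numbers
$(f_k)_{k=0}^n$ such that $P_n^r$ is nonzero and has a zero $x_0$ with
$|x_0-m|\le K_r\sqrt m$.
\end{enumerate}
\end{theorem}

Thus (K2) is false, and (K5) is false for every $r\ge2$. Neither can be
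repaired by replacing the right half-plane with a smaller sector around the
positive axis.

\begin{theorem}\label{thm:nonreal}
Let $r\ge3$. If $m\ge3$, there is a $\PF_\infty$ sequence of positive numbers
$(f_k)_{k=0}^n$ such that $P_n^r$ is nonzero and has nonreal zeros.
If $m\le2$, then for every real sequence $P_n^r$ is zero or has only real zeros.
\end{theorem}

Hence (K6) is false, and Zweiman's theorem does not extend to any higher order.

Our approach has a parallel in Zeng's paper~\cite{Zeng} on continuous Narayana
interpolations. There a polynomial sequence is written as a sequence of
Gegenbauer moments, and its Hankel minors are expanded by Cauchy--Binet into
products of nonnegative minors. The leading continuants in that argument are,
up to normalization, the coefficients of $(1-u)^{-\theta}(1-tu)^{-\theta}$.
We apply Cauchy--Binet to a formal functional with
moments $f_k$. The Gegenbauer generating function then appears in $r$
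variables, and the variable $x$ becomes the Gegenbauer parameter.

For $r=2$, formula \eqref{eq:main} is a summation by parts against the products
$f_kf_{n-k}$, as in~\cite{KarpSitnik} and in the criterion of Zhu and
Sun~\cite{ZhuSun} used in~\cite{Zeng}. The signs of the \emph{values} of the
determinants in Theorem~\ref{thm:shifts}, for convergent series, belong to
Karlin's theory of kernels with a semigroup property~\cite[Chapter~3]{Karlin}.
Theorem~\ref{thm:shifts} refines that principle to coefficients in both $z$
and $x$.

Section~\ref{sec:factor} establishes the factorization and
Theorem~\ref{thm:shifts}, and Section~\ref{sec:gegenbauer} proves
Theorem~\ref{thm:toeplitz}. Sections~\ref{sec:unstable} and~\ref{sec:nonreal}
construct the counterexamples. The last two sections contain special cases and
a question that we leave open.

\section{A Hankel factorization}\label{sec:factor}

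For a partition $\lambda$ with at most $r$ parts, write
$\ell_i=\ell_i(\lambda)=\lambda_i+r-i$ for $1\le i\le r$. Put
$V(u)=\prod_{i<j}(u_i-u_j)$, so that the Schur polynomial $s_\lambda$ satisfies
\[
 \det\bigl[u_k^{\ell_i}\bigr]_{i,k=1}^r=V(u)s_\lambda(u).
\]
Let $\Lambda$ be the linear functional on polynomials in $u$ with
$\Lambda(u^k)=f_k$, and let $\Lambda_r$ be its $r$th tensor power. Both act
coefficientwise on power series in $z$. The binomial theorem gives the moment
representation
\begin{equation}\label{eq:moment}
 F(x;z)=\Lambda\bigl((1-zu)^{-x}\bigr).
\end{equation}
We use Andr\'eief's form of the Cauchy--Binet formula,
\begin{equation}\label{eq:andreief}
 \det\bigl[\Lambda(\varphi_i\psi_j)\bigr]_{i,j=1}^r
 =\frac1{r!}\Lambda_r\Bigl(\det[\varphi_i(u_k)]\,\det[\psi_j(u_k)]\Bigr).
\end{equation}
It holds for any linear functional, as one sees by expanding the two
determinants on the right.

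\begin{lemma}\label{lem:hankel}
For every partition $\nu$ with at most $r$ parts,
\[
 \frac1{r!}\Lambda_r\bigl(V(u)^2s_\nu(u)\bigr)=(-1)^{\binom r2}d_\nu(f).
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:andreief} with $\varphi_i=u^{\ell_i(\nu)}$ and $\psi_j=u^{r-j}$.
The left side of the assertion becomes the Hankel minor $\det[f_{\ell_i+r-j}]$.
Reversing its columns gives $\det[f_{\ell_i+j-1}]=d_\nu(f)$, with the sign
$(-1)^{\binom r2}$.
\end{proof}

For indeterminates $a=(a_1,\ldots,a_r)$, define
\begin{equation}\label{eq:sigma}
 \sigma_\lambda(a)=\frac1{\ell_1!\cdots\ell_r!}\sum_T\prod_{\square\in\lambda}
 \bigl(a_{T(\square)}+T(\square)+c(\square)-1\bigr),
\end{equation}
where $T$ runs over the semistandard tableaux of shape $\lambda$ with entries
in $\{1,\ldots,r\}$. An entry in row $i$ is at least $i$, so
$T(\square)+c(\square)-1\ge0$. Hence $\sigma_\lambda$ has nonnegative
coefficients, and its degree is $|\lambda|$. The tableau formula for factorial
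Schur functions~\cite[6th variation]{MacdonaldVariations}, with parameters
$0,1,2,\ldots$, states that
\begin{equation}\label{eq:factorial}
 \det\left[\frac{(a_i)_{\ell_j}}{\ell_j!}\right]_{i,j=1}^r=V(a)\sigma_\lambda(a).
\end{equation}

\begin{proposition}[Factorization]\label{prop:factor}
Let $N_{\lambda\mu}^\nu$ denote the Littlewood--Richardson coefficients. Then
\begin{equation}\label{eq:factor}
 (-1)^{\binom r2}[z^n]\det\bigl[F(a_i+b_j;z)\bigr]_{i,j=1}^r
 =V(a)V(b)\sum_{\nu\in\Par(m,r)}d_\nu(f)
 \sum_{\lambda,\mu}N_{\lambda\mu}^\nu\,\sigma_\lambda(a)\sigma_\mu(b).
\end{equation}
\end{proposition}
\begin{proof}
Expand $(1-zu_k)^{-a_i}$ in powers of $zu_k$. Cauchy--Binet and
\eqref{eq:factorial} give
\[
 \det\bigl[(1-zu_k)^{-a_i}\bigr]_{i,k=1}^r
 =V(a)V(u)\sum_\lambda\sigma_\lambda(a)s_\lambda(u)z^{|\lambda|+\binom r2},
\]
and likewise with $b$ in place of $a$. By \eqref{eq:moment}, we may apply
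\eqref{eq:andreief} with $\varphi_i=(1-zu)^{-a_i}$ and $\psi_j=(1-zu)^{-b_j}$.
The determinant in \eqref{eq:factor} therefore equals
\[
 V(a)V(b)\sum_{\lambda,\mu}\sigma_\lambda(a)\sigma_\mu(b)\,
 \frac1{r!}\Lambda_r\bigl(V^2s_\lambda s_\mu\bigr)\,z^{|\lambda|+|\mu|+r(r-1)}.
\]
Now use $s_\lambda s_\mu=\sum_\nu N_{\lambda\mu}^\nu s_\nu$ and
Lemma~\ref{lem:hankel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shifts}]
Put $a_i=x/2+\alpha_i$ and $b_j=x/2+\beta_j$ in \eqref{eq:factor}. Then
$V(a)V(b)=V(\alpha)V(\beta)$ is a positive constant. Every term of the sum is a
polynomial in $x$ of degree at most $m$ with nonnegative coefficients. All
terms vanish if all $d_\nu(f)$ do.

Otherwise choose $\nu$ with $d_\nu(f)>0$, and take $\lambda=(\nu_1)$ and
$\mu=(\nu_2,\ldots,\nu_r)$. Pieri's rule gives $N_{\lambda\mu}^\nu=1$. Both
shapes have at most $r-1$ rows, so each admits the tableau whose $i$th row is
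filled with $i+1$. For these tableaux, the cell $(i,j)$ contributes
$x/2+\alpha_{i+1}+j$ or $x/2+\beta_{i+1}+j$ to \eqref{eq:sigma}. The sum
therefore contains a positive multiple of a product of $m$ linear factors with
positive coefficients.
\end{proof}

\section{Gegenbauer expansions of Toeplitz determinants}\label{sec:gegenbauer}

The Cauchy identity and the hook-content formula~\cite[I.3--I.4]{Macdonald} give
\begin{equation}\label{eq:cauchy}
 \prod_{k=1}^r(1-zu_k)^{-y}=\sum_\lambda C_\lambda(y)s_\lambda(u)z^{|\lambda|}.
\end{equation}
Indeed, $C_\lambda(y)=s_\lambda(1^y)$ for positive integers $y$, and each
coefficient on either side is a polynomial in $y$. For $r=2$, the left side is
the generating function of the Gegenbauer polynomials with parameter $y$.

\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
Write $w=1-zu$ and $w_k=1-zu_k$. Apply \eqref{eq:andreief} with
$\varphi_i=w^{i-1}$ and $\psi_j=w^{-x-j+1}$, so that
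$\Lambda(\varphi_i\psi_j)=F(x+j-i;z)$. The two determinants on its right side
are Vandermonde determinants:
\[
 \det\bigl[w_k^{i-1}\bigr]=z^{\binom r2}V(u),\qquad
 \det\bigl[w_k^{-x-j+1}\bigr]=(-z)^{\binom r2}V(u)\prod_{k=1}^rw_k^{-x-r+1}.
\]
Their product is expanded by \eqref{eq:cauchy} with $y=x+r-1$, and
Lemma~\ref{lem:hankel} yields \eqref{eq:main}.

For $\lambda\in\Par(m,r)$, each factor $x+r-1+c(\square)$ has a positive
constant term, except that the cell $(r,1)$, if present, contributes $x$.
The remaining assertions follow.
\end{proof}

The counterexamples are easiest to describe when $f$ begins with zeros.
For a polynomial $g(u)=\sum_kg_ku^k$ with $g_0=1$, put
\[
 s_\nu[g]=\det[g_{\nu_i-i+j}]_{i,j=1}^r,\qquad g_k=0\quad(k<0).
\]

\begin{lemma}\label{lem:shift}
Let $f(u)=u^{r-1+q}g(u)$ and $m=rq+p$, with integers $p,q\ge0$. Then, for
$y=x+r-1$,
\begin{equation}\label{eq:shift}
 P_n^r(x)=n!\,C_{(q^r)}(y)\sum_{\nu\in\Par(p,r)}\kappa_\nu\,s_\nu[g]\,C_\nu(y+q),
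 \qquad
 \kappa_\nu=\prod_{\square\in\nu}\frac{r+c(\square)}{r+q+c(\square)}.
\end{equation}
\end{lemma}
\begin{proof}
We have $d_\lambda(f)=\det[g_{\lambda_i-q-i+j}]$. If $\lambda_r<q$, the last row
vanishes. Otherwise $\lambda=\nu+(q^r)$ and $d_\lambda(f)=s_\nu[g]$. The
contents of $\lambda$ are those of $(q^r)$ together with those of $\nu$
increased by $q$. Computing the hooks in the first $q$ columns gives
\[
 \frac{H_\lambda}{H_{(q^r)}H_\nu}
 =\prod_{i=1}^r\frac{(r-i+1+\nu_i)_q}{(r-i+1)_q}
 =\prod_{i=1}^r\frac{(r-i+1+q)_{\nu_i}}{(r-i+1)_{\nu_i}}=\frac1{\kappa_\nu}.
\]
Substitute these expressions in \eqref{eq:main}.
\end{proof}

\begin{remark}[Removing the zero terms]\label{rem:perturb}
Suppose that $f(u)=u^eg(u)$ has degree at most $n$, where $g$ has positive
coefficients and is $\PF_r$ for some $r\le\infty$. For $\eta>0$, the polynomial
\[
 (\eta+u)^e(1+\eta u)^{n-\deg f}g(u)
\]
has $n+1$ positive coefficients. It is $\PF_r$ by Cauchy--Binet, and it tends
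to $f$ as $\eta\to0$. By Hurwitz's theorem, each zero of a nonzero polynomial
\eqref{eq:main} moves arbitrarily little under this perturbation. It is
therefore enough to construct counterexamples of the form $u^eg(u)$.
\end{remark}

\section{Zeros in the right half-plane}\label{sec:unstable}

\subsection{Determinants of order two}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}\textup{(a)}]
Let $m=2M$, $n=2M+2$ and $0<\varepsilon<1$. Define
\begin{equation}\label{eq:concave}
 f_0=0,\qquad f_k=1+\varepsilon\min(k-1,M)\quad(1\le k\le n).
\end{equation}
This sequence is concave on $\{0,\ldots,n\}$, hence $\PF_2$. For $0\le j\le M$,
\[
 d_{(m-j,j)}(f)=f_{m-j+1}f_{j+1}-f_{m-j+2}f_j=f_n(f_{j+1}-f_j).
\]
Put $y=x+1$ and $h_k=(y)_k/k!$, with $h_{-1}=0$. The Jacobi--Trudi identity gives
$C_{(m-j,j)}(y)=h_{m-j}h_j-h_{m-j+1}h_{j-1}$. Hence \eqref{eq:main} telescopes to
\begin{equation}\label{eq:twoterm}
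 P_n^2(x)=n!\,f_n\bigl((1-\varepsilon)h_{2M}+\varepsilon h_M^2\bigr).
\end{equation}
Consequently, if $y$ is nonreal and
\[
 R_M(y):=\frac{h_{2M}}{h_M^2}=\binom{2M}M^{-1}\frac{(y+M)_M}{(y)_M}
\]
is a negative real number, then $x=y-1$ is a zero of $P_n^2$ for a suitable
$\varepsilon\in(0,1)$.

On a closed disc disjoint from the real axis,
$h_k=k^{y-1}\Gamma(y)^{-1}(1+o(1))$ uniformly as $k\to\infty$. Thus
\[
 R_M(y)=\Gamma(y)(2/M)^{y-1}(1+o(1)).
\]
Along the vertical diameter of the disc, the change in $\arg R_M$ tends to
infinity in absolute value with $M$. For large $M$ the disc therefore contains
a point where $R_M$ is negative. Density follows.
\end{proof}

\subsection{A continuous family of P\'olya-frequency sequences}

In \eqref{eq:twoterm}, a one-row shape competes with the balanced shape. To
create such a competition for larger $r$, we use a trigonometric analogue of
$(\theta)_k/k!$. Its members with integer $\theta$ go back to
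Schoenberg~\cite{Schoenberg}, and here we let $\theta$ vary continuously.
For an integer $L\ge1$ and a real $\theta>r-1$, put
\begin{equation}\label{eq:trig}
 \omega=\frac\pi{L+\theta},\qquad \sn t=\sin(t\omega),\qquad
 g_k=\prod_{i=1}^k\frac{\sn{\theta+i-1}}{\sn i}\quad(0\le k\le L),
\end{equation}
and let $g_k=0$ for $k>L$.

\begin{lemma}\label{lem:trig}
The sequence \eqref{eq:trig} is $\PF_r$. If $\lambda$ has at most $r$ parts and
$\lambda_1\le L$, then
\begin{equation}\label{eq:trigschur}
 s_\lambda[g]=\prod_{\square\in\lambda}
 \frac{\sn{\theta+c(\square)}}{\sn{h(\square)}}>0.
\end{equation}
\end{lemma}
\begin{proof}
By \cite[I.3, Example~3]{Macdonald}, the specialization that sends the $k$th
complete symmetric function to $\prod_{i=1}^k(A-B\zeta^{i-1})/(1-\zeta^i)$ sends
$s_\lambda$ to
\[
 \zeta^{\sum_i(i-1)\lambda_i}\prod_{\square\in\lambda}
 \frac{A-B\zeta^{c(\square)}}{1-\zeta^{h(\square)}}.
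\]
Take $\zeta=e^{2\sqrt{-1}\,\omega}$, $A=\zeta^{(1-\theta)/2}$ and
$B=\zeta^{(1+\theta)/2}$. The powers of $\zeta$ cancel, and the two products
become those in \eqref{eq:trig} and \eqref{eq:trigschur}.

Only indices $k\le L+r-1<L+\theta$ occur in $s_\lambda[g]$. For these indices
no denominator vanishes, and the product defining $g_k$ is zero when $k>L$
because $\sn{\theta+L}=0$. All numbers $\theta+c(\square)$ and $h(\square)$ lie
in $(0,L+\theta)$. This proves \eqref{eq:trigschur}.

If $\lambda_1>L$, the first row of the determinant $s_\lambda[g]$ is zero. Hence
$s_\lambda[g]\ge0$ for all $\lambda$ with at most $r$ parts. A nonzero Toeplitz
minor of $g$ of order at most $r$ is a specialized skew Schur function with at
most $r$ rows. By the Littlewood--Richardson rule, it is a nonnegative
combination of these $s_\lambda[g]$.
\end{proof}

From now on take $L=m+1$ and $\theta=r-1+\varepsilon$, with $0<\varepsilon\le1$,
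and let $m\to\infty$ with $r$ fixed. The symbol $m^{O(1)}$ denotes a positive
quantity between $m^{-K}$ and $m^K$, where $K$ depends only on $r$. Define
\[
 \psi(t)=(1+t)\log(1+t)-t\log t\qquad(0\le t\le1).
\]
This function is continuous and strictly concave.

\begin{lemma}\label{lem:weights}
Let $\chi(\lambda)=1$ if $\lambda_r\ge1$, and $\chi(\lambda)=0$ otherwise.
Uniformly in $\lambda\in\Par(m,r)$ and $0<\varepsilon\le1$,
\[
 s_\lambda[g]\,C_\lambda(m)=\varepsilon^{\chi(\lambda)}\,m^{O(1)}
 \exp\Bigl(m\sum_{i=1}^r\psi(\lambda_i/m)\Bigr).
\]
\end{lemma}
\begin{proof}
The hook lengths of $\lambda$, together with the differences $\ell_i-\ell_j$
for $i<j$, form the multiset $\bigcup_i\{1,\ldots,\ell_i\}$
\cite[I.1, Example~1]{Macdonald}. Therefore
\[
 s_\lambda[g]=\prod_{i<j}\sn{\ell_i-\ell_j}\;
 \prod_{i=1}^r\frac{\prod_{t=r-i}^{\ell_i-1}\sn{t+\varepsilon}}
 {\prod_{t=1}^{\ell_i}\sn t}.
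\]
Here $\omega=\pi/(m+r+\varepsilon)$ and $\ell_i\le m+r-1$. The index $t=0$
occurs only when $i=r$ and $\lambda_r\ge1$, and it contributes
$\sn\varepsilon=\varepsilon\,m^{O(1)}$. Pair each other factor
$\sn{t+\varepsilon}$ with $\sn t$ in the same row. Since
$|\cot v|\le\max\{1/v,1/(\pi-v)\}$ on $(0,\pi)$,
\[
 \left|\log\frac{\sn{t+\varepsilon}}{\sn t}\right|\le\frac1t+\frac1{m+r-t}
 \qquad(1\le t\le m+r-2).
\]
The paired factors thus have product $m^{O(1)}$. The number of remaining factors
is bounded in terms of $r$. Each has the form $\sn t^{\pm1}$ with
$1\le t\le m+r-1$, and $\sin\omega\le\sn t\le1$. Hence
$s_\lambda[g]=\varepsilon^{\chi(\lambda)}m^{O(1)}$.

The same multiset identity gives
\[
 C_\lambda(m)=V(\ell)\prod_{i=1}^r\frac{(m-i+1)_{\lambda_i}}{\ell_i!}
 =m^{O(1)}\prod_{i=1}^r\binom{m+\lambda_i}{\lambda_i}.
\]
Stirling's formula completes the proof.
\end{proof}

\subsection{Completion of the proof}

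We choose $\varepsilon$ so that two different limit shapes have equal weight.
This forces a zero near the real axis, by the mechanism that Yang and
Lee~\cite{YangLee} associated with the coexistence of phases.

\begin{proof}[Proof of Theorem~\ref{thm:unstable}\textup{(b)}]
Let $f(u)=u^{r-1}g(u)$. It is $\PF_r$ and has degree $m+r\le n$.
Lemma~\ref{lem:shift} with $q=0$ gives $P_n^r(x)=n!\,\Pi(x+r-1)$, where
\[
 \Pi(y)=\sum_{\lambda\in\Par(m,r)}s_\lambda[g]\,C_\lambda(y)
\]
has degree $m$. Write $\Pi(m)=W_0+W_1$, where $W_e$ collects the terms with
$\chi(\lambda)=e$.

By strict concavity, $\sum_i\psi(t_i)$ has a unique maximum on the simplex
$\{t_i\ge0,\ \sum_it_i=1\}$, at $\mathbf t_1=(\frac1r,\ldots,\frac1r)$. On the
face $t_r=0$ it has a unique and strictly smaller maximum, at
$\mathbf t_0=(\frac1{r-1},\ldots,\frac1{r-1},0)$. There are at most $(m+1)^r$
partitions, so Lemma~\ref{lem:weights} gives
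\[
 W_1/W_0=\varepsilon\,e^{m(\delta+o(1))}
\]
for some $\delta>0$, uniformly in $\varepsilon$. The ratio is continuous in
$\varepsilon$. For large $m$ we may therefore fix $\varepsilon\in(0,1)$ with
$W_0=W_1$.

Give $\lambda$ the probability $s_\lambda[g]C_\lambda(m)/\Pi(m)$. Then
$\chi(\lambda)$ takes each of its two values with probability $1/2$. By
Lemma~\ref{lem:weights}, conditionally on $\chi(\lambda)=e$, the vector
$\lambda/m$ tends to $\mathbf t_e$ in probability. Consider the bounded random
variable
\[
 X_\lambda=\frac{C_\lambda'(m)}{C_\lambda(m)}
 =\sum_{\square\in\lambda}\frac1{m+c(\square)}
 =\sum_{i=1}^r\log\Bigl(1+\frac{\lambda_i}m\Bigr)+O(1/m).
\]
Its two conditional limits are $\xi_{r-1}$ and $\xi_r$, where
$\xi_k=k\log(1+1/k)$ is strictly increasing in $k$. Differentiating twice gives
\[
 (\log\Pi)''(m)=\Var X_\lambda
 -\mathbb E\sum_{\square\in\lambda}\frac1{(m+c(\square))^2}
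 \longrightarrow\frac{(\xi_r-\xi_{r-1})^2}4>0.
\]
On the other hand, if $y_1,\ldots,y_m$ are the zeros of $\Pi$, then
\[
 |(\log\Pi)''(m)|=\Bigl|\sum_{k=1}^m\frac1{(m-y_k)^2}\Bigr|
 \le\frac m{\min_k|m-y_k|^2}.
\]
Some zero therefore satisfies $|y_k-m|=O(\sqrt m)$. Put $x_0=y_k-r+1$ and apply
Remark~\ref{rem:perturb}.
\end{proof}

\section{Nonreal zeros for real-rooted sequences}\label{sec:nonreal}

Let $r\ge3$ and $m\ge3$. Write $m=rq+p$ with $q\ge0$ and $3\le p\le r+2$, and put
\[
 \rho=\min(p,r),\qquad L=p+4,\qquad I=(\rho-2,\rho-1).
\]
For $\mathbf t\in(0,\infty)^L$, consider
\[
 g(u)=\prod_{i=1}^L(1+t_iu),\qquad f(u)=u^{r-1+q}g(u).
\]
The polynomial $f$ has only real zeros. Its degree is $r+q+p+3$, which is at
most $n$ because $r\ge3$. By the dual Jacobi--Trudi identity,
$s_\nu[g]=s_{\nu'}(\mathbf t)$, and this is positive for every
$\nu\in\Par(p,r)$. Lemma~\ref{lem:shift} shows that $P_n^r(x)$ is a nonzero
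multiple of $G_{\mathbf t}(x+r-1+q)$, where
\begin{equation}\label{eq:G}
 G_{\mathbf t}(w)=\sum_{\nu\in\Par(p,r)}\kappa_\nu\,s_{\nu'}(\mathbf t)\,C_\nu(w).
\end{equation}
This polynomial has degree $p$ for all $\mathbf t$.

Two sign properties will be used. At a positive integer $w$, all $C_\nu(w)$ are
nonnegative and $C_{(p)}(w)$ is positive. Since $\rho\ge3$, it follows that
\begin{equation}\label{eq:ends}
 G_{\mathbf t}(\rho-2)>0,\qquad G_{\mathbf t}(\rho-1)>0.
\end{equation}
For $w\in I$, the only possible negative factor in $C_\nu(w)$ comes from the
cell $(\rho,1)$. Thus $C_\nu$ is negative on $I$ if $\nu$ has $\rho$ parts, and
positive otherwise.

\begin{lemma}\label{lem:spread}
If $t_i=\eta^{i-1}$ and $\eta>0$ is small enough, then $G_{\mathbf t}$ has a
zero in $I$.
\end{lemma}
\begin{proof}
The tableau of shape $\nu'$ whose $j$th row is filled with $j$ gives the term of
lowest order in $\eta$, so
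\[
 s_{\nu'}(\mathbf t)=\eta^{\sum_i\binom{\nu_i}2}(1+O(\eta)).
\]
On $\Par(p,r)$, the exponent has a unique minimum, at the partition whose $r$
entries differ by at most one. This partition has $\rho$ nonzero parts. Hence
$G_{\mathbf t}(\rho-\frac32)<0$ for small $\eta$, and \eqref{eq:ends} gives a zero.
\end{proof}

\begin{lemma}\label{lem:equal}
If $\mathbf t=(1,\ldots,1)$, then $G_{\mathbf t}$ is positive on $I$.
\end{lemma}
\begin{proof}
By the hook-content formula, the term of \eqref{eq:G} indexed by $\nu$ is
\[
 \tau_\nu(w)=\frac1{H_\nu^2}\prod_{\square\in\nu}
 \frac{r+c(\square)}{r+q+c(\square)}\,\bigl(L-c(\square)\bigr)\bigl(w+c(\square)\bigr).
\]
Let $\nu$ have $\rho$ parts. Then $\nu_\rho=1$, since $p<2\rho$. Obtain $\nu^*$
by moving the cell $(\rho,1)$ to the end of the first row. The map
$\nu\mapsto\nu^*$ is injective, and $\tau_{\nu^*}>0$ on $I$. The move replaces
the content $1-\rho$ by $\nu_1$, and $(r+c)/(r+q+c)$ is nondecreasing in $c$.
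For $w\in I$ we obtain
\[
 \frac{\tau_{\nu^*}(w)}{|\tau_\nu(w)|}
 \ge\frac{w+\nu_1}{\rho-1-w}\cdot\frac{L-\nu_1}{L+\rho-1}
 \Bigl(\frac{H_\nu}{H_{\nu^*}}\Bigr)^2
 >B_\nu:=(\rho-2+\nu_1)\frac{L-\nu_1}{L+\rho-1}\Bigl(\frac{H_\nu}{H_{\nu^*}}\Bigr)^2.
\]
There are four possibilities for $\nu$:
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{ccccc}
\toprule
 p & \nu & \nu^* & H_\nu/H_{\nu^*} & B_\nu/(H_\nu/H_{\nu^*})^2\\
\midrule
 p\le r & (1^p) & (2,1^{p-2}) & p-1 & \dfrac{(p-1)(p+3)}{2p+3}\\
 r+1 & (2,1^{r-1}) & (3,1^{r-2}) & \dfrac{r-1}2 & \dfrac{r(r+3)}{2r+4}\\
 r+2 & (2,2,1^{r-2}) & (3,2,1^{r-3}) & \dfrac{2r(r-2)}{3(r-1)} & \dfrac{r(r+4)}{2r+5}\\
 r+2 & (3,1^{r-1}) & (4,1^{r-2}) & \dfrac{r-1}3 & \dfrac{(r+1)(r+3)}{2r+5}\\[1mm]
\bottomrule
\end{array}
\]
Each entry of the last column exceeds $1$. Each hook ratio is at least $1$,
except in the last row when $r=3$. Apart from that case, every negative term is
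therefore outweighed by its own positive term.

In the exceptional case $\nu=(3,1,1)$, $L=9$, $I=(1,2)$ and $B_\nu=32/33$.
The positive term $\tau_{(5)}$ has not been used. Since $H_{(3,1,1)}=20$ and
$H_{(5)}=120$,
\[
 \frac{\tau_{(5)}(w)}{|\tau_{(3,1,1)}(w)|}
 \ge\frac{(w+3)(w+4)}{(w-1)(2-w)}\cdot\frac{6\cdot5}{10\cdot11}\cdot\frac1{36}
 \ge\frac{20}{33}.
\]
The terms $\tau_{(4,1)}$ and $\tau_{(5)}$ together outweigh $\tau_{(3,1,1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonreal}]
Let $m\ge3$, and suppose that $G_{\mathbf t}$ has only real zeros for every
$\mathbf t\in(0,\infty)^L$. The degree is constant, so the zeros vary
continuously with $\mathbf t$. By \eqref{eq:ends} they never reach an endpoint
of $I$. The number of zeros in $I$ is then constant on the connected set
$(0,\infty)^L$. This contradicts Lemmas~\ref{lem:spread} and~\ref{lem:equal}.
Hence some $G_{\mathbf t}$ has nonreal zeros, and so does the corresponding
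$P_n^r$. Remark~\ref{rem:perturb} makes all terms of $f$ positive.

If $m=0$, then $P_n^r$ is constant. If $m=1$ or $m=2$, then \eqref{eq:main} is
$x+r-1$ times a real polynomial of degree at most one.
\end{proof}

\section{Special cases and remarks}\label{sec:special}

\subsection*{An explicit counterexample to real-rootedness}
Let $r\ge3$, $m=3$ and
\[
 g(u)=(1+u)^2(1+4u)=1+6u+9u^2+4u^3,\qquad f(u)=u^{r-1}g(u).
\]
Then $s_{(3)}[g]=4$, $s_{(2,1)}[g]=50$ and $s_{(1,1,1)}[g]=112$.
Lemma~\ref{lem:shift} gives
\[
 P_n^r(x)=2\,n!\;y\,(18y^2-27y+11),\qquad y=x+r-1.
\]
The quadratic has discriminant $-63$. For $r=3$ this reads
\[
 P_9^3(x)=2\cdot9!\,(x+2)(18x^2+45x+29).
\]

\subsection*{A counterexample to stability with $n=18$}
Take $M=8$ in \eqref{eq:twoterm}. As $y$ moves vertically from $2$ to
$2+5\sqrt{-1}$, the argument of $R_8(y)$ changes from $0$ to
\[
 -\sum_{k=2}^9\arctan\frac{40}{k(k+8)+25}=-3.37\ldots<-\pi.
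\]
By continuity, $R_8$ is negative at some point with $\operatorname{Re}y>2$.
For a suitable $\varepsilon$ in \eqref{eq:concave}, both $P_{18}^2$ and
$Q_{18}^{1,1}$ therefore have a zero with positive real part.

\subsection*{The Kummer function}
Theorem~\ref{thm:shifts} uses only the minors $d_\nu(f)$, which is less than
the full $\PF_r$ condition.

\begin{corollary}\label{cor:kummer}
Let $c>0$, $0\le\alpha_1<\cdots<\alpha_r$ and $0\le\beta_1<\cdots<\beta_r$.
For every $n\ge r(r-1)$, the coefficient of $z^n$ in
\[
 (-1)^{\binom r2}\det\bigl[{}_1F_1(x+\alpha_i+\beta_j;c;z)\bigr]_{i,j=1}^r
\]
is a polynomial in $x$ of degree $n-r(r-1)$ with positive coefficients.
\end{corollary}
\begin{proof}
For $f_k=1/(c)_k$ we have
$f_{\ell+j-1}=(c+\ell+j-1)_{r-j}/(c)_{\ell+r-1}$. The numerator is monic in
$\ell$ of degree $r-j$. Hence
\[
 d_\nu(f)=\frac{V(\ell_1,\ldots,\ell_r)}{\prod_i(c)_{\ell_i+r-1}}>0,
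\]
and Theorem~\ref{thm:shifts} applies.
\end{proof}

\subsection*{Stieltjes moment sequences}
If the Hankel matrix $[f_{i+j}]$ is totally positive, then
$(-1)^{\binom r2}d_\nu(f)\ge0$. Proposition~\ref{prop:factor} now shows that
$\det[F(x+\alpha_i+\beta_j;z)]$ itself has nonnegative coefficients in $x$ and
$z$, for shifts as in Theorem~\ref{thm:shifts}. That proposition is a
polynomial identity in the $f_k$. The same conclusion therefore holds
coefficientwise for a coefficientwise Hankel-totally positive sequence of
polynomials, such as the continuous Narayana polynomials of~\cite{Zeng}.

\section{Concluding remarks and further directions}\label{sec:conclude}

Together with~\cite{Zweiman}, our results decide all of (K1)--(K6). Statements
(K1), (K3) and (K4) hold for nondegenerate sequences, while (K2), (K5) and (K6)
fail. Formula \eqref{eq:main} accounts for the difference. It writes $P_n^r$ as
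a nonnegative combination of products of real linear factors. Such combinations
keep the signs of the coefficients, but not the location of the zeros.

Some real zeros are present for every sequence. Each $\lambda\in\Par(m,r)$ has
$\lambda_1\ge\lceil m/r\rceil$, so $(x+r-1)_{\lceil m/r\rceil}$ always divides
$P_n^r(x)$.

One natural question is not answered here. The unstable examples of
Section~\ref{sec:unstable} are only required to be $\PF_r$, while the nonreal
zeros in the explicit $\PF_\infty$ example of Section~\ref{sec:special} lie in
the left half-plane. It remains possible that $P_n^r$ is Hurwitz stable
whenever $f(u)$ has degree $n$, positive coefficients and only real zeros.
For $r=2$ this follows from (K3). For $r\ge3$ we have neither a proof nor a
counterexample.

\end{document}
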